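\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable $q$-breathers in the thermodynamic limit: weak impurities against disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$q$-Breathers of the Fermi-Pasta-Ulam $\beta$ chain are periodic orbits localized in normal mode space. They lose stability at an energy density that vanishes with the chain length, and in long chains disorder delocalizes them. We prove that arbitrarily weak designed impurities remove both limitations. For every seed wave number that is a rational multiple of $\pi$, a periodic pattern of impurities leaves the $q$-breather exactly unchanged and makes it linearly stable up to an energy density independent of the length. The orbit stays localized and stable under every realization of additional disorder weaker than a fixed multiple of the nonlinearity, again uniformly in the length. This tolerance is optimal in order.
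\end{abstract}

\maketitle

Whether a lattice can keep its energy in one vibrational mode is the question behind the Fermi-Pasta-Ulam (FPU) problem \cite{fpu}, and a practical one for arrays of nonlinear resonators. Two effects work against it. Nonlinearity couples the mode parametrically to pairs of other modes, and disorder scatters it into its spectral neighbors. Both become more dangerous as the lattice grows and its spectrum gets dense.

The nonlinear counterparts of single modes are $q$-breathers (QBs), periodic orbits exponentially localized in mode space \cite{qb}. In the FPU-$\beta$ chain of $N$ particles they can be scaled to any length at fixed wave number and energy density \cite{scaling}, but their stability does not scale. Perturbation theory and numerics put the instability threshold of a low-frequency QB of energy $E$ at $\beta_0^*=\pi^2/[6E(N+1)]$ \cite{qb}, an energy density of order $N^{-2}$. Alternating masses improve the prefactor but not the power \cite{diatomic}. Standing waves of infinite Klein-Gordon chains are likewise generically unstable at small amplitude \cite{morgante}. A few symmetry-determined modes of the FPU ring are found numerically to regain stability at large amplitude \cite{chechin}, which is a different regime.

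Ivanchenko \cite{source} extended QBs to weakly disordered springs and proposed to control their stability by impurities. In his first-order theory, at fixed wave number, disorder of strength $\delta$ moves a fraction of order $\delta^2N$ of the energy to the modes next to the seed. A harmonic modulation of strength $D$ can multiply the threshold by $1+D(N+1)^2/\pi^2$. This formula hints at stability for $N\to\infty$, but it is an expansion at fixed $N$ and follows only one resonant pair of modes. In a long chain the modulation exceeds the level spacing, and inhomogeneity activates resonances that the selection rules of the uniform chain forbid. To our knowledge, no design has been shown to control all of them.

In this paper we construct one, with arbitrarily weak impurities. It raises the threshold in $\beta E$ from order $1/N$ to at least order $N$. It also makes the QB tolerate disorder of an $N$-independent strength. The impurities sit where the QB does not feel them, so they act only on its perturbations.

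We consider the chain
\begin{equation}
\mathcal H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+\sum_{n=1}^{N+1}\Big[\frac{g_n}{2}(\nabla x)_n^2+\frac\beta4(\nabla x)_n^4\Big],
\qquad (\nabla x)_n=x_n-x_{n-1},
\end{equation}
with $\beta>0$ and $x_0=x_{N+1}=0$. Here $m_n=\bar m_n+\delta\mu_n$ and $g_n=\bar g_n+\delta\kappa_n$. The barred quantities are designed, and the numbers $\mu_n,\kappa_n\in[-1,1]$ are an arbitrary realization of disorder. Mode energies $E_q=\frac12(\dot Q_q^2+\omega_q^2Q_q^2)$ refer to the sine modes of the uniform chain, with $\omega_q=2\sin\frac{\pi q}{2(N+1)}$.

Following \cite{scaling}, we fix coprime integers $0<a<b$ and take $N+1=Mb$ and the seed $q_0=Ma$, with $M=1,2,\dots$. The seed has wave number $k_0=\pi a/b$, profile $\psi_n=\sin k_0n$ and frequency $\Omega_0=2\sin(k_0/2)$. Cell $\ell$ consists of the sites $(\ell-1)b<n\le\ell b$. Given positive numbers $v_1,v_2,\dots$, we put $\bar m_n=\bar g_n=1$ except at the impurity positions $n_\ell$ of one of two designs:
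\begin{equation}
\begin{aligned}
&\text{masses (any $a,b$):}&&\bar m_{n_\ell}=1+v_\ell,&&n_\ell=\ell b,&&1\le\ell<M;\\
&\text{springs ($a,b$ odd):}&&\bar g_{n_\ell}=(1+v_\ell)^{-1},&&n_\ell=\ell b-\tfrac{b-1}2,&&1\le\ell\le M.
\end{aligned}
\end{equation}
The spring design stays within the model of \cite{source}, and its wave numbers are already dense in $(0,\pi)$.

\medskip\noindent\textbf{Theorem.} {\it Fix $b\ge2$, $0<D\le1$ and one of the designs. There are a periodic sequence $v_\ell\in(D/2,D)$ and constants $\epsilon_0,c_0,C>0$ with the following property. For every admissible $a$, every $M$, every realization of disorder and all
\begin{equation}\label{range}
0<\epsilon\le\epsilon_0,\qquad 0\le\delta\le c_0\epsilon,
\end{equation}
the chain has a periodic orbit, continuous in $(\epsilon,\delta)$, such that:

(i) At $\delta=0$ it is exactly the QB of the uniform chain with seed $q_0$. Its energy satisfies $\beta E/(N+1)=\frac14\Omega_0^2\epsilon\,[1+O(\epsilon+\delta/\epsilon)]$, uniformly in $N$.

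(ii) For each $j\ge1$ and at all times, the sum of $E_q$ over all modes other than $q_0,3q_0,\dots,(2j-1)q_0$ (folded into the Brillouin zone) is at most
\begin{equation}\label{loc}
\big[(C\epsilon)^{2j}+C(\delta/\epsilon)^2\big]E .
\end{equation}

(iii) All $2N$ Floquet multipliers lie on the unit circle. Only the trivial pair, associated with time translation, can form a Jordan block.}
\medskip

The proof has two steps, linked by a condition on the linear spectrum. Let $\mathcal S(v)\subset[0,2]$ be the set of all linear eigenfrequencies of the designed chains, for $\delta=0$ and all $M$. The condition is that, for some $\gamma>0$ and all $\omega,\omega'\in\mathcal S(v)$,
\begin{equation}\label{R}
\begin{aligned}
|\omega-s\Omega_0|&\ge\gamma,&&s=2,3,\dots,\\
|\omega+\omega'-2s\Omega_0|&\ge\gamma,&&s=1,2,\dots,\ \text{unless } s=1\text{ and }\omega,\omega'\ge\Omega_0 .
\end{aligned}
\end{equation}
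It excludes every parametric resonance except those within a band that starts at $\Omega_0$. We first prove (i)--(iii) for any sequence $v$ that lies between two positive constants and obeys (\ref{R}). We then construct such a sequence. The constants $c$, $C$ and those in $O(\cdot)$ may depend on $b$ and the design, but never on $M$, $\epsilon$, $\delta$ or the realization.

Both steps use an arithmetic fact, of the kind familiar from FPU normal forms \cite{rink}. Put $\varpi_j=2\sin(\pi j/2b)$, so that $\Omega_0=\varpi_a$. We call $\varpi_0,\dots,\varpi_{b-1}$ the critical frequencies.

\medskip\noindent\textbf{Lemma 1.} {\it Let $0\le j,l<b$. Then $\varpi_j\ne s\Omega_0$ for integer $s\ge2$. The equality $\varpi_j+\varpi_l=2s\Omega_0$ with integer $s\geq 1$ holds only if $s=1$ and $j=l=a$.}

\smallskip\noindent{\it Proof.} For $r$ coprime to $2b$, the Galois automorphism $e^{i\pi/2b}\mapsto e^{i\pi r/2b}$ replaces each $\varpi_j$ by $\varpi_{rj}$ in any integer linear relation. Up to signs, this permutes the critical frequencies. We can choose $r$ with $ra\equiv a'\pmod{2b}$ whenever $\gcd(a',2b)=\gcd(a,2b)$.

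If $a$ or $b$ is even, take $a'=b-1$. Then $\varpi_{a'}$ is the largest critical frequency, and both claims follow.

If both are odd, take $a'=b-2$. Since $2\varpi_{b-2}=4\cos(\pi/b)\ge2>\varpi_{b-1}$, only the second relation with $s=1$ remains. Unless both of its terms equal $\varpi_{b-2}$, one equals $\varpi_{b-1}$ and the other equals $2\varpi_{b-2}-\varpi_{b-1}$. By concavity this number lies strictly between $\varpi_{b-3}$ and $\varpi_{b-2}$, which is impossible. $\square$
\medskip

As in \cite{source}, we continue first in nonlinearity and then in disorder. Substituting $x=\sqrt{\epsilon/\beta}\,u(\tau)$ with $\tau=\Omega t$ gives
\begin{equation}\label{eom}
\Omega^2m\,u''+\nabla^T\big[g\nabla u+\epsilon(\nabla u)^3\big]=0 .
\end{equation}
We work with antiperiodic functions, $h(\tau+\pi)=-h(\tau)$, and write $h=\sum_{j\ \rm odd}\hat h_je^{ij\tau}$. With $|\cdot|$ the maximum over sites, put
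\[
\|h\|=\sum_j|\hat h_j|,\qquad \|h\|_*=\sum_jj^2|\hat h_j| .
\]
The norm $\|\cdot\|$ is submultiplicative under sitewise products.

For a single uniform cell, Lemma 1 and the implicit function theorem give the Lyapunov orbit \cite{qb}. It is even in $\tau$ and analytic in $\epsilon$:
\begin{equation}\label{U}
U=\psi\cos\tau+\sum_{j\ge1}\epsilon^jU_j,\quad \|U_j\|_*\le C^j,\qquad
\Omega^2=\Omega_0^2+\lambda\epsilon+O(\epsilon^2).
\end{equation}
Projection on $\psi\cos\tau$ gives $\lambda\sum\psi_n^2=\frac34\sum(\nabla\psi)_n^4$, with sums over the cell. The cubic force combines wave numbers as $k\pm k'\pm k''$. By induction, $U_j$ therefore contains only the waves $\sin[(2i+1)k_0n]$ with $i\le j$. The same formulas solve the uniform chain for every $M$ \cite{scaling}.

All these waves vanish at $n=\ell b$. For odd $a,b$, they also have zero strain on the bonds $n=\ell b-(b-1)/2$. Hence $U$ solves (\ref{eom}) at $\delta=0$ in both designs, whatever the $v_\ell$. We keep the frequency $\Omega(\epsilon)$ fixed when disorder is added.

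The linear part of the problem is $\mathcal L_0=\Omega_0^2\bar m\,\partial_\tau^2+\nabla^T\bar g\nabla$. Let $h_\perp$ be the part of $h$ with harmonics $|j|\ge3$. Then
\begin{equation}\label{perp}
\|h_\perp\|_*\le C\|\mathcal L_0h_\perp\| .
\end{equation}
For large $|j|$ this follows from diagonal dominance. For the remaining $j$, (\ref{R}) bounds the inverse of the tridiagonal matrix $\nabla^T\bar g\nabla-j^2\Omega_0^2\bar m$ in $\ell^2$. The entries of the inverse of a tridiagonal matrix decay exponentially off the diagonal, with constants depending only on the $\ell^2$ norms of the matrix and its inverse \cite{dms}. This gives the bound in the maximum norm.

On the first harmonic $\mathcal L_0$ acts as $H=\nabla^T\bar g\nabla-\Omega_0^2\bar m$, and $H\psi=0$. We treat $H$ by variation of constants. Let $\chi_n=-\cos(k_0n)/\sin k_0$. For a vector $y$, define $A_n,B_n$ for $0\le n\le N$ by
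\[
y_n=A_n\psi_n+B_n\chi_n,\qquad \bar g_{n+1}(\nabla y)_{n+1}=A_n(\nabla\psi)_{n+1}+B_n(\nabla\chi)_{n+1}.
\]
This system has determinant one. Since $\bar g\nabla\psi=\nabla\psi$, it gives
\begin{equation}\label{B}
B_n=\bar g_{n+1}(\psi_ny_{n+1}-\psi_{n+1}y_n),\qquad B_0=B_N=0 .
\end{equation}
Direct substitution yields
\begin{equation}\label{AB}
\begin{aligned}
B_n-B_{n-1}&=-\psi_n(Hy)_n,\\
A_n-A_{n-1}&=\chi_n(Hy)_n+(1-\bar g_n)(\nabla\chi)_n(\nabla y)_n+\Omega_0^2(\bar m_n-1)\chi_ny_n .
\end{aligned}
\end{equation}
The last two terms vanish away from the impurities. At $n=n_\ell$, in either design, they add up to $\alpha_\ell B_{n-1}$, where $\alpha_\ell=v_\ell/\cos^2(k_0/2)\ge c>0$. This positive sign makes the next estimate work. Let
\[
\mathcal L=\Omega^2\bar m\,\partial_\tau^2+\nabla^T[\bar g+3\epsilon(\nabla U)^2]\nabla
\]
be the linearization at $U$.

\medskip\noindent\textbf{Lemma 2.} {\it For small $\epsilon$, the operator $\mathcal L$ is invertible on even antiperiodic functions, and $\|h\|_*\le C\epsilon^{-1}\|\mathcal Lh\|$.}

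\smallskip\noindent{\it Proof.} Since $\mathcal L$ is a compact perturbation of $\Omega^2\bar m\,\partial_\tau^2$, it suffices to prove the bound. Suppose that $\|h\|_*=1$ and $\|\mathcal Lh\|\le c_1\epsilon$, with $c_1\le1$ small. Write $h=y\cos\tau+h_\perp$. By (\ref{perp}), $\|h_\perp\|_*=O(\epsilon)$, so $|y|=1-O(\epsilon)$. The first harmonic gives
\[
Hy=-\epsilon\,[Wy+O(\epsilon+c_1)],\qquad W=-\lambda\bar m+\tfrac94\nabla^T(\nabla\psi)^2\nabla .
\]
Over one cell, $\sum\psi_n(W\psi)_n=\frac32\sum(\nabla\psi)_n^4\equiv\Gamma>0$.

Put $\mathsf A_\ell=A_{\ell b}$ and $\mathsf B_\ell=B_{\ell b}$ for $\ell<M$, and $\mathsf A_M=A_N$, $\mathsf B_M=0$. These numbers are $O(1)$. By (\ref{AB}), $y=\mathsf A_\ell\psi+O(|\mathsf B_\ell|+\epsilon)$ on cell $\ell$ and its end points. Summing (\ref{AB}) over the cell gives
\begin{equation}\label{cell}
\mathsf A_\ell-\mathsf A_{\ell-1}=\alpha_\ell\mathsf B_\ell+O(\epsilon),\qquad
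\mathsf B_\ell-\mathsf B_{\ell-1}=\epsilon\,[\Gamma\mathsf A_\ell+O(|\mathsf B_\ell|+\epsilon+c_1)],
\end{equation}
with $\mathsf B_0=\mathsf B_M=0$.

Let $B^*=\max|\mathsf B_\ell|$, and suppose that $B^*\ge\sqrt\epsilon$. Since $\mathsf B$ changes by $O(\epsilon)$ per cell, it keeps one sign and modulus at least $B^*/2$ over $cB^*/\epsilon$ consecutive cells. There $\mathsf A$ changes by at least $cB^{*2}/\epsilon$. As $\mathsf A$ is bounded, $B^*=O(\sqrt\epsilon)$ in all cases.

It follows that $\max|\mathsf A_\ell|\ge3/4$. Changing the sign of $h$ if necessary, let $\mathsf A_{\ell_*}=\max|\mathsf A_\ell|$. Fix a large integer $R$. For small $\epsilon$ and $c_1$, within $R$ cells of $\ell_*$ we have $\mathsf A_\ell\ge1/2$ and $\mathsf B_\ell-\mathsf B_{\ell-1}\ge\epsilon\Gamma/4$.

If $\mathsf B_{\ell_*}\ge0$ and $\ell_*<M$, then $\mathsf B_{\ell_*+i}\ge i\epsilon\Gamma/4>0$ for $1\le i\le R$, so the end of the chain is not reached. By (\ref{cell}),
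\[
\mathsf A_{\ell_*+R}-\mathsf A_{\ell_*}\ge\epsilon(cR^2-CR)>0,
\]
which contradicts maximality. Otherwise $\mathsf B_{\ell_*}\le0$ and $\ell_*>0$, and the same argument applies to the left. $\square$
\medskip

We now switch on the disorder. For $u=U+h$, Eq.~(\ref{eom}) becomes
\[
h=-\mathcal L^{-1}\Big\{\delta\,(\Omega^2\mu\,\partial_\tau^2+\nabla^T\kappa\nabla)(U+h)+\epsilon\nabla^T\big[3\nabla U(\nabla h)^2+(\nabla h)^3\big]\Big\}.
\]
On a ball $\|h\|_*\le r\le1$ of even functions, the right side has norm at most $C(\delta/\epsilon+r^2)$ and Lipschitz constant at most $C(\delta/\epsilon+r)$. For small $c_0$ it is a contraction. Its fixed point is continuous in $(\epsilon,\delta)$ and obeys
\begin{equation}\label{h}
\|u-U\|_*\le C\delta/\epsilon .
\end{equation}
Evaluating $\mathcal H$ at $\tau=0$ gives (i). The terms of (\ref{U}) of order below $j$ contain only the modes listed in (ii), and the rest of $u$ has norm at most $(C\epsilon)^j+C\delta/\epsilon$. Parseval's identity then gives (\ref{loc}). Thus the total weight of the disorder-induced background does not grow with $N$. The nonlinearity screens the disorder, much as repulsion does in a Bose condensate \cite{screening}.

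The order $\delta=O(\epsilon)$ cannot be improved. Split the chain into two halves at a node of $\psi$, and take $\mu=0$ and $\kappa=\pm\bar g$ on the halves. Suppose that (\ref{eom}) has a uniformly bounded $2\pi$-periodic solution, of any frequency $\Omega$, whose $\cos\tau$ coefficient $y$ satisfies $\sum\psi_ny_n\ge cN$ on each half. Projecting (\ref{eom}) on $\psi\cos\tau$ over each half gives $(1\pm\delta)\Omega_0^2-\Omega^2=O(\epsilon+1/N)$. Hence $\delta=O(\epsilon+1/N)$.

Linear stability is governed by the equation $\mathcal L_u\xi=0$, where
\[
\mathcal L_u=\Omega^2m\,\partial_\tau^2+\nabla^T\tilde g(\tau)\nabla,\qquad \tilde g=g+3\epsilon(\nabla u)^2 .
\]
The coefficients are even and $\pi$-periodic. Time translation gives the odd solution $w=-u'$. We must show that no other antiperiodic solution appears, although the neighbors of the seed become arbitrarily close in frequency as $N$ grows.

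\medskip\noindent\textbf{Lemma 3.} {\it For small $\epsilon_0$ and $c_0$, every antiperiodic solution of $\mathcal L_uh=0$ is a multiple of $w$.}

\smallskip\noindent{\it Proof.} By (\ref{h}), $\|(\mathcal L_u-\mathcal L)h\|\le C\delta\|h\|_*$. Lemma 2 therefore excludes even solutions.

Let $h$ be odd and put $\eta=\epsilon+\delta/\epsilon$, so that $\|w-\psi\sin\tau\|=O(\eta)$. Write $h=\theta w+\zeta$ with $\zeta=z\sin\tau+\zeta_\perp$. Here $\theta_n$ is constant on each cell and is chosen to make $z$ orthogonal to $\psi$ on each cell. Put $\Lambda=\|\zeta\|_*+\max|\theta_{n+1}-\theta_n|$ and $y=\theta\psi+z$.

Since $\mathcal L_uw=0$,
\[
[\mathcal L_u(\theta w)]_n=\tilde g_n(\theta_n-\theta_{n-1})w_{n-1}-\tilde g_{n+1}(\theta_{n+1}-\theta_n)w_{n+1}.
\]
The same identity holds for $H(\theta\psi)$, with $\bar g,\psi$ in place of $\tilde g,w$. Hence
\[
0=\mathcal L_uh=(Hy)\sin\tau+\mathcal L_0\zeta_\perp+O(\eta\Lambda).
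\]
By (\ref{perp}), both $|Hy|$ and $\|\zeta_\perp\|_*$ are $O(\eta\Lambda)$.

Next, the Wronskian $J_n=\int_0^\pi\tilde g_{n+1}(w_nh_{n+1}-w_{n+1}h_n)\,d\tau$ of two solutions does not depend on $n$, and $J_0=0$. Its bracket equals
\[
(\theta_{n+1}-\theta_n)w_nw_{n+1}+w_n\zeta_{n+1}-w_{n+1}\zeta_n .
\]
Comparison with (\ref{B}) gives $J_n=\frac\pi2B_n+O(\eta\Lambda)$, so $B_n=O(\eta\Lambda)$ for all $n$.

By (\ref{AB}), on any two adjacent cells $y=A\psi+O(\eta\Lambda)$ with a single constant $A$. Projecting on $\psi$ in each cell shows that both values of $\theta$ equal $A+O(\eta\Lambda)$, and that $z=O(\eta\Lambda)$. Thus $\Lambda\le C\eta\Lambda$, and $\Lambda=0$. $\square$
\medskip

We now count the multipliers on the unit circle, using Bott's index function \cite{bott} and Krein's distinction between two types of multipliers \cite{krein}. For $0\le\nu\le1$, consider $\mathcal L_u$ on functions with $\xi(\tau+\pi)=e^{i\pi\nu}\xi(\tau)$. It is self-adjoint, with quadratic form
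\begin{equation}\label{form}
\int_0^\pi\sum_n\big(\tilde g_n|(\nabla\xi)_n|^2-\Omega^2m_n|\xi_n'|^2\big)\,d\tau .
\end{equation}
Its eigenvalues tend to $-\infty$ and depend continuously on $\nu$, $\epsilon$ and $\delta$. Let $I(\nu)$ be the number of positive ones. The dimension of the kernel is the number of independent eigenvectors, with eigenvalue $e^{i\pi\nu}$, of the monodromy matrix $\Phi$ over $0\le\tau\le\pi$. The Floquet matrix of the orbit is $\Phi^2$.

Let $\rho_q\Omega_0$, $q=1,\dots,N$, be the linear frequencies of the designed chain. They are simple, since the matrix is tridiagonal. The index of $\mathcal L_0$ is
\[
I_0(\nu)=\#\{(q,j):\ j\in\mathbb Z,\ |\nu+2j|<\rho_q\}.
\]
Put $\nu_q={\rm dist}(\rho_q,2\mathbb Z)$. Call mode $q$ of type $+$ if the integer part of $\rho_q$ is even, and of type $-$ if it is odd. The seed has $\nu_q=1$ and type $-$. By (\ref{R}), the other $N-1$ modes have $0<\nu_q<1$. As $\nu$ increases through $\nu_q$, a mode of type $+$ lowers $I_0$ by one, and a mode of type $-$ raises it by one.

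For modes of opposite types, $|\nu_q-\nu_p|=|\rho_q+\rho_p-2s|$ with some $s\ge1$. If $s=1$, the mode of type $+$ lies below $\Omega_0$. So (\ref{R}) separates opposite types by at least $\gamma/\Omega_0$. Choose points $0=\sigma_0<\sigma_1<\dots<\sigma_K=1$, the interior ones being the midpoints between neighboring $\nu_q$ of opposite types. Each interval $(\sigma_i,\sigma_{i+1})$ then contains a single type, and the last one can contain only type $-$.

The ratios $\tilde g_n/\bar g_n$ and $\Omega^2m_n/(\Omega_0^2\bar m_n)$ are $1+O(\epsilon)$. Hence (\ref{form}) lies between positive multiples of the forms of $\mathcal L_0$ with all $\rho_q$ multiplied by $1\mp C\epsilon$. For small $\epsilon_0$, this rescaling moves no $\rho_q$ onto or across a number $|\sigma_i+2j|$ with $i<K$. For $i\ge1$ this follows from the separation of types. For $i=0$ it follows from the first line of (\ref{R}) and from $\rho_q>0$. By the min-max principle,
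\begin{equation}\label{I1}
I(\sigma_i)=I_0(\sigma_i),\quad\text{and the kernel at $\sigma_i$ is trivial},\qquad i<K .
\end{equation}

At $\nu=1$, Lemma 3 shows that the kernel is one-dimensional throughout the connected region (\ref{range}). So $I(1)$ is constant there, and we may compute it at fixed $N$, with $\delta=0$ and $\epsilon\to0$. The kernel of $\mathcal L_0$ is spanned by $\psi\sin\tau$ and $\psi\cos\tau$. The first eigenvalue stays at zero. The second moves to $\epsilon M\Gamma/\sum\psi_n^2+O(\epsilon^2)>0$. Therefore
\begin{equation}\label{I2}
I(1)=I_0(1)+1=\lim_{\nu\uparrow1}I_0(\nu).
\end{equation}

By (\ref{I1}) and (\ref{I2}), the change of $I$ across each interval equals, in modulus, the number of $\nu_q$ inside it. At least that many eigenvalues have strictly opposite signs at the two ends. This includes the last interval, where $I$ does not decrease. Each of these eigenvalues vanishes inside the interval.

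Thus $\Phi$ has $N-1$ independent eigenvectors with eigenvalues $e^{i\pi\nu}$, $0<\nu<1$, and $N-1$ complex conjugate ones. The solution $w$ gives the eigenvalue $-1$. Since $\det\Phi=1$, the last eigenvalue is also $-1$. This proves (iii).

It remains to design impurities that satisfy (\ref{R}). In both designs the linear modes obey
\begin{equation}\label{f}
f_{n+1}-2f_n+f_{n-1}=-\omega^2\Big(1+\sum_\ell v_\ell\delta_{n,n_\ell}\Big)f_n .
\end{equation}
For masses, $f=x$ with $f_0=f_{N+1}=0$. For springs, $f=\bar g\nabla x$ with $f_0=f_1$ and $f_{N+2}=f_{N+1}$, and we extend $f$ by reflection at the ends.

Write $\omega=2\sin(k/2)$, $S_i=\sin(ik)/\sin k$ and $F_\ell=f_{n_\ell}$. If $\omega\in[0,2]$ is not critical, then $S_b\neq0$ and
\begin{equation}\label{interp}
f_{n_\ell+i}=(S_{b-i}F_\ell+S_iF_{\ell+1})/S_b,\qquad0\le i\le b .
\end{equation}
Equation (\ref{f}) reduces to
\begin{equation}\label{red}
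F_{\ell+1}+F_{\ell-1}=V_\ell F_\ell,\qquad V_\ell=2\cos bk-\omega^2S_bv_\ell,\qquad 1\le\ell\le L,
\end{equation}
with $F_0=eF_1$ and $F_{L+1}=eF_L$. Here $(e,L)=(0,M-1)$ for masses and $(1,M)$ for springs.

If all $|V_\ell|>2$, there is no nonzero solution, as one sees at the maximum of $|F_\ell|$. For $bk=\pi a-\phi$ with $0<\phi<\pi$, we have $V_\ell=2(-1)^a[\cos\phi+v_\ell\tan(k/2)\sin\phi]$. So $\omega\notin\mathcal S(v)$ whenever
\begin{equation}\label{gap}
v_\ell\tan(k/2)>\tan(\phi/2)\quad\text{for all }\ell .
\end{equation}
All sequences with $v_\ell>D/2$ therefore share a gap just below $\Omega_0$. This corresponds to the modulation with wave number $2q_0$ in \cite{source}. The other resonances require more gaps. Let $T$ be the product, over one period of $v$, of the transfer matrices $\left(\begin{smallmatrix}V_\ell&-1\\1&0\end{smallmatrix}\right)$.

\medskip\noindent\textbf{Lemma 4.} {\it Let $v$ be periodic and let $\omega\in[0,2]$ be noncritical. Arbitrarily close to $v$ in the maximum norm there is a periodic $v'$, whose period is a multiple of that of $v$, such that $|{\rm tr}\,T|>2$ at $\omega$ and a neighborhood of $\omega$ is disjoint from $\mathcal S(v')$.}

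\smallskip\noindent{\it Proof.} For period $P$, the trace is a nonconstant polynomial in $v_1,\dots,v_P$ that is affine in each variable. It is therefore harmonic and has no local extrema. If $|{\rm tr}\,T|<2$, a small change makes the trace equal to $2\cos(\pi i/j)$ with integers $i,j$. Regarding $j$ periods as one, we get $|{\rm tr}\,T|=2$. Once $|{\rm tr}\,T|=2$, a further small change gives $|{\rm tr}\,T|>2$.

To exclude edge states we impose two more conditions at $\omega$. First, no cyclic shift of the product $T$ has $(1,e)$ or $(e,1)$ as an eigenvector. Second, (\ref{red}) has no nonzero solution for any $L$. These conditions fail on the zero sets of countably many polynomials in $v_1,\dots,v_P$. None of the polynomials vanishes identically, because both conditions hold when all $V_\ell=3$. So an arbitrarily small change achieves them.

Now start from $(F_1,F_0)=(1,e)$. Uniformly for frequencies near $\omega$, the direction of $(F_{L+1},F_L)$ approaches the expanding direction of the corresponding shift of $T$. It thus differs from $(e,1)$ for all large $L$. The finitely many other $L$ are covered by continuity. $\square$
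\medskip

Impurities cannot remove the spectrum at the critical frequencies, so we first remove their resonance partners. Let $X$ consist, for all admissible $a$, of the numbers
\[
s\varpi_a\quad(s\ge2),\qquad 2s\varpi_a-\varpi_j\quad\big(s\ge1,\ 0\le j<b,\ (s,j)\ne(1,a)\big).
\]
This set is discrete, and by Lemma 1 it contains no critical frequency.

By the min-max principle, changing $v$ by at most $d$ changes every eigenfrequency by $O(d)$. So gaps survive small changes. Starting from $v_\ell=3D/4$, apply Lemma 4 in turn to each point of $X\cap[0,2]$, each time preserving the earlier gaps. We obtain a periodic $v^0$ and numbers $d,r>0$ such that every $v$ within $d$ of $v^0$ takes values in $(D/2,D)$ and satisfies
\begin{equation}\label{X}
{\rm dist}(\mathcal S(v),X)\ge2r,\qquad \mathcal S(v)\cap(\varpi_a-2r,\varpi_a)=\emptyset .
\end{equation}

This gives the first line of (\ref{R}). For the second, suppose that $|\omega+\omega'-2s\Omega_0|<r$ and $|\omega-\varpi_j|<r$ for some critical $\varpi_j$. Then $\omega'$ is within $2r$ of $2s\Omega_0-\varpi_j$. By (\ref{X}), $(s,j)=(1,a)$ and $\omega,\omega'\ge\Omega_0$, which is the permitted exception. We are left with pairs in the compact set $\mathcal K\subset[0,2]$ of frequencies at distance at least $r$ from all critical ones.

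We make the spectrum in $\mathcal K$ exponentially thin, adapting Avila's construction for limit-periodic operators \cite{avila}. Apply Lemma 4 to $v^0$ at each point of $\mathcal K$, with changes smaller than $d/2$. By compactness, there are finitely many blocks $\mathsf w_1,\dots,\mathsf w_G$, each one period of such a sequence, and a number $0<t_0<d/2$ with the following property. For each $\omega\in\mathcal K$ and $t\in[0,t_0]$, one of the blocks, with $t$ added to all its entries, has $|{\rm tr}\,T|\ge2+c$.

For a large integer $p$, form a period from $2p$ copies of $\mathsf w_1$, followed by $2p$ copies of $\mathsf w_2$, and so on. Add $t$ to all entries. The resulting sequence $v^{p,t}$ has period $P=O(p)$ and lies within $d$ of $v^0$. From here on, constants are independent of $p$ and $t$.

Take an eigenmode of any of the chains, with $\omega\in\mathcal K$ and $\max|F_\ell|=1$. Choose a block with $|{\rm tr}\,T|\ge2+c$ at $\omega$. The identity $T^p+T^{-p}=({\rm tr}\,T^p)\mathbf 1$ shows that $F_\ell=O(e^{-cp})$ at the midpoint of every complete run of this block. Cut the chain at the nearest such midpoint on each side of the maximum, imposing $f=0$ there. If one side has no midpoint, keep the original end.

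The resulting piece has at most $2P$ impurities. The restricted mode has norm at least one and solves (\ref{f}) on the piece up to $O(e^{-cp})$. Hence $\omega$ is within $O(e^{-cp})$ of an eigenfrequency of the piece. Up to translation by periods there are $O(p^2)$ possible pieces, each with $O(p)$ eigenfrequencies. So a single list of $O(p^3)$ functions $\omega_i(t)$ approximates $\mathcal S(v^{p,t})\cap\mathcal K$, for all lengths $M$ at once.

The eigenvalues of a piece are simple, and first-order perturbation theory gives the exact derivative
\[
\frac{d\omega_i}{dt}=-\frac{\omega_i}{2}\,\frac{\sum_\ell F_\ell^2}{\sum_nf_n^2+\sum_\ell v_\ell F_\ell^2}\le0 .
\]
Call $\omega_i(t)$ regular if its distance from the critical frequencies is at least $r/2$. At such $t$, (\ref{interp}) gives $d\omega_i/dt\le-c$. The frequency $\Omega_0$, on the other hand, does not depend on $t$.

Consequently, for given $i,i',s,a$, the set of $t$ at which $\omega_i$ is regular and
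\[
|\omega_i(t)+\omega_{i'}(t)-2s\Omega_0|\le p^{-7}
\]
has measure $O(p^{-7})$. There are $O(p^6)$ relevant choices of $i,i',s,a$, so the union of these sets has measure $O(1/p)$. Fix $p$ large and choose $t\in[0,t_0]$ outside the union. Since $e^{-cp}\ll p^{-7}$, the sequence $v^{p,t}$ satisfies (\ref{R}) for all admissible $a$, with $\gamma=\min(r,p^{-7}/2)$. This completes the proof of the Theorem. $\square$
\medskip

Near the zone boundary the design can be explicit. Take $a=b-1$ with $b\ge3$, and identical mass impurities $v_\ell=\tan(3\pi/4b)$. By (\ref{gap}), every eigenfrequency below $\Omega_0=2\cos(\pi/2b)$ is at most $2\cos(3\pi/4b)$. Condition (\ref{R}) then follows from $2\Omega_0>2$ and $1+\cos(3\pi/4b)<2\cos(\pi/2b)$. For large $b$, it is thus enough to load every $b$th particle by about $2.4/b$ of its mass. For $b=2$, Eq.~(\ref{red}) confines $\omega^2$ to $[0,2/m]\cup[2,2+2/m]$, where $m=1+v$. Condition (\ref{R}) then holds for every mass ratio $m>16/9$.

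In conclusion, the loss of stability and localization of QBs in long chains can be prevented by arbitrarily weak impurities. The designed chain carries the same QB as the uniform one, with a threshold $\beta^*E\ge c(N+1)$. Disorder of fixed strength $\delta$ leaves it stable in the window $\delta/c_0\le\epsilon\le\epsilon_0$, for every length and every realization. For prime $b$, one pattern of masses serves all the wave numbers $\pi/b,\dots,\pi(b-1)/b$ at once. The result concerns linear stability only. We have not estimated the period of the general pattern or the constants $\epsilon_0$ and $c_0$, and our bounds deteriorate as $D\to0$ or $b\to\infty$. Finding the best threshold for a given impurity strength is the natural next question.

\begin{thebibliography}{99}
\bibitem{fpu} E. Fermi, J. Pasta, and S. Ulam, Los Alamos Report LA-1940 (1955).
\bibitem{qb} S. Flach, M. V. Ivanchenko, and O. I. Kanakov, Phys. Rev. Lett. {\bf 95}, 064102 (2005); Phys. Rev. E {\bf 73}, 036618 (2006).
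\bibitem{scaling} O. I. Kanakov, S. Flach, M. V. Ivanchenko, and K. G. Mishagin, Phys. Lett. A {\bf 365}, 416 (2007); arXiv:nlin/0607019.
\bibitem{diatomic} L. Deng, H. Yu, Z. Zhu, W. Fu, Y. Wang, and L. Huang, arXiv:2410.06575.
\bibitem{morgante} A. M. Morgante, M. Johansson, G. Kopidakis, and S. Aubry, Phys. Rev. Lett. {\bf 85}, 550 (2000); Physica D {\bf 162}, 53 (2002).
\bibitem{chechin} G. M. Chechin and D. S. Ryabov, arXiv:1112.0399.
\bibitem{source} M. V. Ivanchenko, Phys. Rev. Lett. {\bf 102}, 175507 (2009); arXiv:0812.0845.
\bibitem{rink} B. Rink, Commun. Math. Phys. {\bf 261}, 613 (2006); arXiv:nlin/0506024.
\bibitem{dms} S. Demko, W. F. Moss, and P. W. Smith, Math. Comp. {\bf 43}, 491 (1984).
\bibitem{screening} L. Sanchez-Palencia, Phys. Rev. A {\bf 74}, 053625 (2006).
\bibitem{bott} R. Bott, Commun. Pure Appl. Math. {\bf 9}, 171 (1956).
\bibitem{krein} V. A. Yakubovich and V. M. Starzhinskii, {\it Linear Differential Equations with Periodic Coefficients} (Wiley, New York, 1975).
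\bibitem{avila} A. Avila, Commun. Math. Phys. {\bf 288}, 907 (2009); arXiv:0807.4339. For a version with exceptional frequencies, see J. Fillman, M. N. Gradner, and H. J. Hendricks, arXiv:2503.18691.
\end{thebibliography}

\end{document}
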